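# Polynomial bounds in the regularity lemma for bounded VC$_k$-dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernikov and Towsner proved, with no effective bound, that an $r$-ary relation of bounded VC$_k$-dimension is $\varepsilon$-close to a Boolean combination of boundedly many $k$-ary fibers. We prove a polynomial bound for all $k<r$, with an exponent that is optimal up to a factor depending on $r$. For $r=k+1$, a union of polynomially many cylinder sets suffices, and we find the exponent to within an additive constant. We also reduce the double-tower bound for regular partitions of 3-graphs of bounded VC$_2$-dimension to a single tower of polynomial height, which is optimal.

## 1. Introduction

Throughout, $1\le k<r$, $d\ge2$, $q=d^k$ and $0<\varepsilon\le1/2$. Let $V=V_1\times\dots\times V_r$ be a product of finite probability spaces, with product measure $\mu$. Write $V_I=\prod_{i\in I}V_i$. Two sets are *$\varepsilon$-close* if their symmetric difference has measure at most $\varepsilon$.

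A set or function on $V$ is *$j$-ary* if it depends on at most $j$ coordinates. A *$j$-cylinder* is an intersection of $j$-ary sets. A *fiber* of $f$ with *free set* $I$ is a function $x\mapsto f(x_I,a)$, where $a\in V_{[r]\setminus I}$ is fixed. We identify sets with their indicator functions.

For $r=k+1$, we write $\mathrm{VC}_k(E)<d$ if the sets $E_z=\{x:(x,z)\in E\}$, $z\in V_{k+1}$, shatter no *$d$-box*, that is, no product $A_1\times\dots\times A_k$ with all $|A_i|=d$. For larger $r$, this is required of every fiber with $k+1$ free coordinates. These are the definitions of [CT], where $r$ is called $k'$.

### Previous results

The main theorem of Chernikov and Towsner [CT, Theorem 1.1 and Corollary 6.10] says that if $\mathrm{VC}_k(E)<d$, then $E$ is $\varepsilon$-close to a Boolean combination of $N(k,r,d,\varepsilon)$ of its $k$-ary fibers. In particular, it is close to a union of boundedly many $k$-cylinders. Their proof gives no bound, and they expected tower-type behaviour in the underlying packing lemma [CT, Problem 11.1]. The best quantitative results I know are the following.

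* For $k=1$, $r=2$, there are homogeneous partitions of polynomial size [AFN, LS, FPS].
* For $k=1$ and any $r$, Gishboliner, Shapira and Wigderson [GSW1] obtain $2^{\varepsilon^{-C(r,d)}}$ parts. An exponential is necessary [T2].
* For $k=2$, $r=3$, Terry [T1] obtains regular homogeneous decompositions with polynomially many classes of pairs and a wowzer-type number of vertex classes. Gishboliner, Shapira and Wigderson [GSW2] obtain $\mathrm{twr}(\mathrm{twr}(\mathrm{poly}(1/\varepsilon)))$ vertex classes, with a tower-type number of pair classes. Here $\mathrm{twr}$ is the tower function. The lower bound for vertex classes is $\mathrm{twr}(\mathrm{poly}(1/\varepsilon))$ [T2, GSW2].

I know of no published explicit bound in the other cases.

### New results

Below, $C_r$ depends only on $r$, and $c>0$ does not depend on $\varepsilon$.

**Theorem 1.** If $\mathrm{VC}_k(E)<d$, then $E$ is $\varepsilon$-close to a Boolean combination of at most
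$$(2^d/\varepsilon)^{C_rd^{k-1}}$$
of its $k$-ary fibers. Conversely, for all $k,r,d$ and all small $\varepsilon$, some such $E$ requires $c\,\varepsilon^{-d^{k-1}/(2k)}$ fibers. For $k\ge2$, this lower bound holds even if arbitrary $k$-ary sets are allowed.

Thus partitions of the $k$-tuples into $2^{\mathrm{poly}(1/\varepsilon)}$ classes always suffice, and for $k\geq 2$ that many are needed.

Next, let $\mathrm{cov}_\varepsilon(E)$ be the least number of $k$-cylinders $C_i$ such that
$$\mu\Big(E\setminus\bigcup_i C_i\Big)+\sum_i\mu(C_i\setminus E)\le\varepsilon .$$
The union of these cylinders is $\varepsilon$-close to $E$. Taking atoms in Theorem 1 gives $\mathrm{cov}_\varepsilon(E)\le2^{\mathrm{poly}(1/\varepsilon)}$. A polynomial bound holds for every $d$ exactly when $r=k+1$.

**Theorem 2.**

(a) If $r=k+1$ and $\mathrm{VC}_k(E)<d$, then
$$\mathrm{cov}_\varepsilon(E)\le4\Lambda\,(8\Lambda/\varepsilon)^{d^k-1},\qquad \Lambda=1+\ln(2/\varepsilon).$$

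(b) For $r=k+1$ and small $\varepsilon$, some $E$ with $\mathrm{VC}_k(E)<d$ is not $\varepsilon$-close to any union of fewer than $c\,\varepsilon^{-(d^k-5)}$ $k$-cylinders.

(c) There is an absolute constant $d_0$ such that, for all $r\ge k+2$, there are arbitrarily small $\varepsilon$ and relations $E$ with $\mathrm{VC}_k(E)<d_0$ and
$$\mathrm{cov}_\varepsilon(E)\ge\exp\big(c\log^2(1/\varepsilon)/\log\log(1/\varepsilon)\big).$$

For $r=k+1$, only $O(\log(1/\varepsilon))$ of the sets in a Boolean combination need to have arity $k$.

**Theorem 3.** Let $r=k+1$ and $\mathrm{VC}_k(E)<d$. For some $C=C(k,d)$, there are colourings $c_j$ of $V_{[r]\setminus\{j\}}$, for $j\in[r]$, each with at most $\varepsilon^{-C}$ colours, and at most $\varepsilon^{-C}$ sets of arity $k-1$, such that $E$ is $\varepsilon$-close to a set determined by these colourings and sets.

A *triad* consists of three vertex classes and one class of pairs between each two of them. It is *$\varepsilon$-homogeneous* for a 3-graph if the proportion of its triangles that are edges is at most $\varepsilon$ or at least $1-\varepsilon$.

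**Corollary 4.** There is $C=C(d)$ such that the following holds for $0<\eta\le1$. Every sufficiently large 3-graph with $\mathrm{VC}_2<d$ has a partition into at most $\mathrm{twr}((\varepsilon\eta)^{-C})$ vertex classes, with at most $\varepsilon^{-C}$ pair classes between any two of them. All but an $\varepsilon$-fraction of the triples lie in $\varepsilon$-homogeneous triads whose three bipartite graphs are $\eta$-regular and have density at least $\varepsilon^C$.

The setting of [GSW2] is that in which $\eta$ is polynomial in these densities. There we get $\mathrm{twr}(\mathrm{poly}(1/\varepsilon))$ vertex classes, matching the lower bound, together with polynomially many pair classes.

Finally, we make the real-valued theorem and the packing lemma of [CT] effective. A $(k+1)$-ary function $f$ *$(s,s')$-shatters* a box if, for each subset of the box, some $z$ has $f(\cdot,z)\le s$ on that subset and $f(\cdot,z)\ge s'$ on the rest.

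**Theorem 5.**

(a) Let $f:V\to[0,1]$ and let $L$ be a positive integer. Suppose that no fiber with $k+1$ free coordinates $(\frac aL,\frac{a+1}L)$-shatters a $d$-box, for any integer $0\le a<L$. Then $\|f-g\|_1\le C_r/L$ for some function $g$ of at most $(2L)^{C_rd^k}$ level sets of $k$-ary fibers of $f$.

(b) Let $r=k+1$ and $\mathrm{VC}_k(E)<d$. There are $n<m\le\varepsilon^{-C_rd^k}$ and $z_1,\dots,z_n$ such that the following holds for **every** $z\in V_{k+1}$. Draw $m$ independent parameters from each of $V_1,\dots,V_k$. Form the Boolean algebra generated by the $E_{z_i}$ and by the $(k-1)$-ary fibers of $E_{z_1},\dots,E_{z_n},E_z$ at these parameters. The expected distance from $E_z$ to this algebra is at most $\varepsilon$.

For relations, (b) gives polynomial bounds in [CT, Problem 11.1]. With Markov's inequality, it also shows that random parameters work with high probability, as asked in [CT, Problem 11.2].

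## 2. Grids

Let $\Omega=[t_1]\times\dots\times[t_s]$. An *$\Omega$-grid* consists of *sides* $X_i=(x_{i,1},\dots,x_{i,t_i})\in V_i^{t_i}$, with repetitions allowed. For $e\in\Omega$, put $x_e=(x_{1,e_1},\dots,x_{s,e_s})$. In a *random grid*, all vertices $x_{i,a}$ are independent.

Let $\Omega_0=[d]^k\times[2^q]$. Fix an array $\Pi:\Omega_0\to\{0,1\}$ whose $2^q$ layers list all subsets of $[d]^k$. A $(k+1)$-ary relation $E$ has $\mathrm{VC}_k(E)<d$ exactly when no grid *realizes* $\Pi$, meaning that $E(x_e)=\Pi(e)$ for all $e$.

The following lemma is the standard argument of Erdős [E].

**Lemma 6.**

(a) A random $\Omega$-grid has all $x_e\in S$ with probability at least $\mu(S)^{|\Omega|}$.

(b) If $m\ge(t+sd^2)\eta^{-d^{s-1}}$, then every $A\subseteq[m]^s$ of density at least $\eta$ contains a box with $s-1$ sides of size $d$ and one side of size $t$. The latter side can be in any prescribed coordinate.

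*Proof.* (a) Start with one random point. For each $i$ in turn, replace its $i$th coordinate by $t_i$ independent copies. By Jensen's inequality, the new probability is at least the $t_i$th power of the old one.

(b) A random $([d]^{s-1}\times[1])$-grid lies in $A$ with probability at least $(t+sd^2)/m$. It has a repetition within a side with probability at most $sd^2/m$. Hence some choice of $s-1$ sides without repetitions has at least $t$ completions. ∎

We write $\mathbf H$ and $\mathbf I$ for entropy and mutual information in bits. The binary entropy function $h$ satisfies $\min(p,1-p)\le h(p)\le2\sqrt p$. For $\eta\le1/2$, an $n$-set has at most $2^{h(\eta)n}$ subsets of density at most $\eta$. By the Sauer–Shelah lemma, a set family has at most as many members as it has shattered sets. Its combination with Erdős's argument goes back to [CPT].

## 3. Proof of Theorem 1

Call $f:V\to[0,1]$ *$(m,\delta)$-predictable* if, for each $I\subseteq[r]$ with $|I|>k$, there is a $[0,1]$-valued function $G_I$ with
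$$\mathbb E\,\Big|f(x_{\mathbf 1},w)-G_I\big(w,(f(x_e,w))_{e\ne\mathbf 1}\big)\Big|\le\delta. \tag{1}$$
Here $(x_e)$ is a random $[m]^I$-grid in $V_I$, the point $w\in V_{[r]\setminus I}$ is random and independent of it, and $\mathbf 1=(1,\dots,1)$.

**Lemma 7.** Let $0<\delta\le1$, $\eta=(\delta/2r)^2$ and $m=\lceil(2^q+kd^2)\eta^{-d^{k-1}}\rceil$. If $\mathrm{VC}_k(E)<d$, then $E$ is $(m,\delta)$-predictable.

*Proof.* Fix $I$ and $w$, and let $P=(E(x_e,w))_{e\in[m]^I}$. Given $j\in I$, choose $J\subseteq I$ of size $k+1$ containing $j$. Condition on $X_{-j}$, the sides other than $X_j$.

Cut $[m]^I$ into $m^{|I|-k}$ layers by fixing the indices outside $J\setminus\{j\}$. The restriction of $P$ to a given layer belongs to the family of arrays obtained by letting the $j$th vertex range over $V_j$.

This family shatters no set of density at least $\eta$. Otherwise, by Lemma 6(b), it would shatter a box having the side lengths of $\Omega_0$ in the coordinates $J\setminus\{j\}$. We could then choose vertices of $V_j$ to realize $\Pi$ in a fiber with free set $J$.

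The family therefore has at most $2^{h(\eta)m^k}$ members. Summing over the layers gives $\mathbf H(P\mid X_{-j})\le h(\eta)m^{|I|}$. Since the sides are independent and determine $P$,
$$\mathbf H(P)=\sum_j\mathbf I(P;X_j\mid X_{<j})\le\sum_j\mathbf I(P;X_j\mid X_{-j})=\sum_j\mathbf H(P\mid X_{-j})\le\delta m^{|I|}.$$
By the chain rule and symmetry,
$$\mathbf H(P)\ge m^{|I|}\,\mathbf H\big(P_{\mathbf 1}\mid(P_e)_{e\ne\mathbf 1}\big).$$
So guessing the likelier value of $P_{\mathbf 1}$, given the other entries, fails with probability at most $\delta$. ∎

The next lemma combines the predictors for different sets $I$.

**Lemma 8.** Let $b\ge1$, $m\ge2$ and $0<\delta\le1$. Suppose that $f$ takes at most $2^b$ values and is $(m,\delta)$-predictable. Then $\|f-g\|_1\le2^{r+2}\delta$ for some function $g$ of at most $(bm/\delta)^{C_r}$ $k$-ary fibers of $f$, with values in the range of $f$.

*Proof.* We process the sets $I$ with $|I|>k$ in order of non-increasing size. We maintain a function $g$ of $n$ fibers whose free sets have not yet been processed. Initially $g=f$ and $n=1$.

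To process $I$, write points as $(x,w)\in V_I\times V_{[r]\setminus I}$, and write
$$g=F\big(\alpha(x),\beta(x,w)\big).$$
Here $\alpha$ lists the fibers with free set exactly $I$, and $\beta$ lists the others. We take $F$ to be defined on all lists of values, with values in the range of $f$.

In (1), fix the grid vertices outside $x_{\mathbf 1}$ so that the bound persists. This gives a list $\gamma$ of at most $m^r$ fibers with
$$\|f-G_I(w,\gamma(x,w))\|_1\le\delta.$$
No fiber in $U=(\beta,\gamma)$ has a free set containing $I$.

Let $T=\lceil bn/\delta^2\rceil$. Choose $x,w_1,\dots,w_T$ independently, and put $Y_t=(w_t,U(x,w_t))$. Then
$$\sum_{t\le T}\mathbf I(\alpha;Y_t\mid Y_{<t})\le\mathbf H(\alpha)\le bn.$$
Fix $t$ whose summand is at most $\delta^2$. Using an independent random seed, draw $\alpha'$ from the conditional law of $\alpha$ given $Y_{<t}$. By Pinsker's inequality, the laws of $(\alpha,Y_{\le t})$ and $(\alpha',Y_{\le t})$ have total variation distance at most $\delta$.

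The quantity
$$\big|F(\alpha,\beta(x,w_t))-G_I(w_t,\gamma(x,w_t))\big|$$
is a $[0,1]$-valued function of $(\alpha,Y_t)$, with mean at most $\|f-g\|_1+\delta$. Replacing $\alpha$ by $\alpha'$ raises its mean by at most $\delta$. Hence
$$\mathbb E\,\big|F(\alpha',\beta(x,w_t))-f(x,w_t)\big|\le\|f-g\|_1+3\delta.$$

Fix the seed and $w_1,\dots,w_{t-1}$ so that this bound persists. Now $\alpha'$ is a function of the lists $U(x,w_s)$ with $s<t$. Their entries are fibers of $f$ whose free sets are proper subsets of $I$. We take $F(\alpha',\beta)$ as the new $g$. It uses at most $T(n+m^r)$ fibers, and its error has grown by at most $3\delta$.

After fewer than $2^r$ steps, only $k$-ary fibers remain. ∎

Lemmas 7 and 8, with $b=1$ and $\delta=2^{-r-2}\varepsilon$, give the upper bound in Theorem 1.

**The lower bound.** Adding one-point factors reduces the problem to $r=k+1$. All measures are uniform.

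For $k=1$, take the diagonal of $[n]^2$, with $n=\lfloor1/(4\varepsilon)\rfloor$. Any $n/2$ fibers are constant on $A\times A$, where $A$ is the set of unused parameters. A Boolean combination of them therefore has error at least $1/(2n)>\varepsilon$.

For $k\ge2$, put $\lambda=k(d-1)/(q-1)$. Let $n$ be the largest integer for which $p=n^{-\lambda}\ge20\varepsilon$. A $p$-random subset of $[n]^k$ contains on average at most $n^{kd}p^q/2=pn^k/2$ $d$-boxes. Deleting one point from each, we find a set $G$ with no $d$-box and $|G|\ge pn^k/2$.

Let $V_{k+1}$ be the power set of $G$, and let $E=\{(x,z):x\in z\}$. Then $\mathrm{VC}_k(E)<d$. Suppose that $E$ is $\varepsilon$-close to a Boolean combination $F$ of $N$ $k$-ary sets.

Each $k$-ary set involving $z$ has at most $2^{n^{k-1}}$ possible sections at $z$. So there are at most $2^{Nn^{k-1}}$ distinct sets $F_z$. By Markov's inequality, at least half of all $z$ satisfy $|z\triangle F_z|\le|G|/5$. Therefore
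$$2^{Nn^{k-1}}\,2^{h(1/5)|G|}\ge2^{|G|-1}.$$
This gives $N=\Omega(pn)=\Omega(\varepsilon^{-(1/\lambda-1)})$. Finally,
$$\frac1\lambda-1=\frac{1+d+\dots+d^{k-1}}k-1\ge\frac{d^{k-1}}{2k}.\qquad∎$$

## 4. Proof of Theorem 2(a) and (b)

The next lemma is in the spirit of the embedding lemma of Conlon, Fox and Sudakov [CFS].

**Lemma 9.** Let $S$ and $T_e$, for $e\in\Omega$, be subsets of a product of $s$ spaces, and put $M=|\Omega|$. Let $\mathcal A$ be a property of $\Omega$-grids that does not depend on the last side. Suppose that
$$p=\Pr[\mathcal A\text{ holds and all }x_e\in S]>0,$$
and that no grid satisfying $\mathcal A$ has $x_e\in T_e$ for all $e$. Then for each $0<\theta\le1$ there are an $(s-1)$-cylinder $C$ and an index $e$ with $T_e\ne S$ such that
$$\mu(C\cap S)\ge\tfrac12\theta^{M-1}p,\qquad\mu(C\cap T_e)\le2\theta\,\mu(C\cap S).$$

*Proof.* Enumerate $\Omega$ as $e_1,\dots,e_M$. Let $p_j$ be the probability that $\mathcal A$ holds, that $x_{e_i}\in T_{e_i}$ for $i\le j$, and that $x_{e_i}\in S$ for $i>j$. Then $p_0=p$ and $p_M=0$.

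Take the first $j$ with $p_j<\theta p_{j-1}$, and put $e=e_j$. Then $T_e\ne S$ and $p_{j-1}\ge\theta^{M-1}p$.

Condition on the vertices outside $x_e$. The property $\mathcal A$ and the conditions at the other entries each ignore some coordinate of $x_e$. Together they say that $x_e$ lies in a certain $(s-1)$-cylinder $C$. We have
$$\mathbb E\Big[\mu(C\cap S)-\frac{\mu(C\cap T_e)}{2\theta}\Big]=p_{j-1}-\frac{p_j}{2\theta}\ge\frac{p_{j-1}}2.$$
Any outcome attaining at least this average satisfies both inequalities. ∎

**Proof of (a).** Put $\delta=\varepsilon/(4\Lambda)$ and $\kappa=\frac14(\delta/2)^{q-1}$. We choose cylinders greedily. Let $S$ be the part of $E$ not yet covered, and suppose that $\sigma=\mu(S)>\varepsilon/2$.

Assign to each $[d]^k$-grid a pattern in $\{0,1\}^{[d]^k}$ that no $E_z$ realizes on it. Take $\Omega=[d]^k\times[1]$. By Lemma 6(a) and pigeonhole, there is a pattern $P$ such that, with probability at least $(\sigma/2)^q$, a random $\Omega$-grid lies in $S$ and its first $k$ sides are assigned $P$.

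Let $\mathcal A$ be the property of being assigned $P$. Put $T_e=S$ where $P_e=1$, and $T_e=V\setminus E$ elsewhere. Lemma 9 with $\theta=\delta/\sigma$ gives a $k$-cylinder $C$ with
$$\frac{\mu(C\cap S)}\sigma\ge\kappa,\qquad\mu(C\setminus E)\le2\delta\,\frac{\mu(C\cap S)}\sigma.$$
Add $C$ to the cover, and repeat until $\sigma\le\varepsilon/2$.

Let $\sigma_i$ be the successive uncovered measures. Then
$$\sum_i\frac{\sigma_i-\sigma_{i+1}}{\sigma_i}\le\Lambda,$$
because the last term is at most $1$ and each other term is at most $\ln(\sigma_i/\sigma_{i+1})$. Hence there are at most $\Lambda/\kappa=4\Lambda(8\Lambda/\varepsilon)^{q-1}$ steps, and $\sum_i\mu(C_i\setminus E)\le2\delta\Lambda=\varepsilon/2$. ∎

**Proof of (b).** We may assume $q\ge6$. Put $p=10\varepsilon$ and $n=\lfloor p^{-(q-4)}\rfloor$. Let $E$ be a $p$-random subset of $[n]^r$.

To shatter a given $d$-box, distinct vertices $z$ must realize its $\binom q2$ subsets of size $q-2$. This has probability at most $(np^{q-2})^{\binom q2}\le p^{q(q-1)}$. There are at most $n^{kd}\le p^{-q(q-4)}$ boxes. So with probability tending to $1$ as $\varepsilon\to0$, we have $\mathrm{VC}_k(E)<d$, and also $pn^r/2\le|E|\le2pn^r$.

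A set $U$ that is $\varepsilon$-close to such an $E$ satisfies $|U|\le3pn^r$ and $|E\cap U|\ge pn^r/4$. For fixed $U$ and small $p$, this has probability at most
$$2^{3pn^r}p^{pn^r/4}\le2^{-pn^r}.$$
There are at most $2^{rNn^k}$ unions of at most $N$ cylinders. A union bound excludes all of them for $N=\lfloor pn/(2r)\rfloor$, which is of order $\varepsilon^{-(q-5)}$. ∎

## 5. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** Apply Theorem 1 with error $\varepsilon/2$, obtaining at most $n=\mathrm{poly}(1/\varepsilon)$ fibers. Keep those with fewer than $k$ free coordinates.

Fix $j\in[r]$ and put $W=V_{[r]\setminus\{j\}}$. Let $\tau:W\to\{0,1\}^n$ list $n$ fibers with free set $[r]\setminus\{j\}$, including all those that were used. Write $\Omega_0=\Omega\times[D]$, where $[D]$ is its $j$th side. Put $M=|\Omega|$ and $\delta=\varepsilon/(6rn^D)$.

For each $D$-subset $B\subseteq[n]$, identified with $[D]$, define
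$$T^B_e=\{y\in W:\tau(y)|_B=\Pi(e,\cdot)\}\qquad(e\in\Omega).$$
No grid has $y_e\in T_e^B$ for all $e$, since this would realize $\Pi$.

Apply Lemma 9 repeatedly, with $\mathcal A$ trivial, $\theta=\delta$, and $S$ the uncovered part of $W$. Stop when $\mu(S)\le\delta$. By Lemma 6(a), each step covers new measure at least $\delta^{2M}/2$. We obtain at most $2\delta^{-2M}$ $(k-1)$-cylinders $C_i$, with indices $e_i$, such that
$$Z_B=\Big(W\setminus\bigcup_iC_i\Big)\cup\bigcup_i\big(C_i\cap T^B_{e_i}\big)$$
has measure at most $3\delta$. Hence $Z=\bigcup_BZ_B$ has measure at most $\varepsilon/(2r)$.

Let $A$ be an atom of the partition generated by all these cylinders, over all $B$. The family $\tau(A\setminus Z)$ omits a pattern on every $D$-set $B$. By the Sauer–Shelah lemma, it has at most $(n+1)^D$ members. Number them, and let $c_j(y)$ be the number of $\tau(y)$ for $y\in A\setminus Z$. Define $c_j$ arbitrarily on $Z$.

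Outside $Z$, the vector $\tau$ is determined by $c_j$ and by polynomially many cylinders, each an intersection of $k$ sets of arity $k-1$. Doing this for every $j$ adds at most $\varepsilon/2$ to the error. ∎

**Proof of Corollary 4.** Apply Theorem 3, with error $\varepsilon^2/4$, to the set of ordered edges. The unary sets generate a vertex partition with $2^{\mathrm{poly}(1/\varepsilon)}$ classes. Colour each ordered pair $(u,v)$ by the six values $c_j(u,v),c_j(v,u)$. This uses $\ell=\mathrm{poly}(1/\varepsilon)$ colours.

Put $\eta'=\min(\eta,\varepsilon/12)$. The multicolour form of Szemerédi's regularity lemma refines the vertex partition, at the cost of $\mathrm{poly}(\ell/\eta')$ exponentiations. After this, all but an $\eta'$-fraction of the pairs join two distinct classes between which every colour is $\eta'$-regular.

The approximating set is constant on each triad. Discard the following triples:

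* those containing an exceptional pair;
* those containing a pair whose colour has density below $\varepsilon/(12\ell)$ between its two classes;
* those in a triad on which the approximation has relative error above $\varepsilon$.

Each group has measure at most $\varepsilon/4$. The remaining triples lie in triads of the required kind. ∎

## 6. Proof of Theorem 5

We use the halving argument for partial concept classes from [AHHM].

**Lemma 10.** Let $0<\delta\le1$ and $m=\lceil(2^q+(k+1)d^2)(2/\delta)^{2q}\rceil$. Order $[m]^{k+1}$ arbitrarily. There is a rule that guesses $0$ or $1$ for each entry of an array $P:[m]^{k+1}\to\{0,1,*\}$, using only the earlier entries, with the following property. If $P$ contains no copy of $\Pi$, the rule errs on at most $\delta m^{k+1}$ entries other than $*$.

*Proof.* For a family $\mathcal Q$ of arrays, let $s(\mathcal Q)$ count the sets of positions on which $\mathcal Q$ realizes every $0/1$ pattern. Let $\mathcal P$ consist of all arrays with no copy of $\Pi$. By Lemma 6(b), it shatters no set of density at least $\delta^2/4$. So $s(\mathcal P)\le2^{\delta m^{k+1}}$.

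At position $e$, let $\mathcal Q\subseteq\mathcal P$ consist of the arrays consistent with the earlier entries. Let $\mathcal Q_i$ consist of those with value $i$ at $e$. If a set is shattered by both $\mathcal Q_0$ and $\mathcal Q_1$, then its union with $\{e\}$ is shattered by $\mathcal Q$ and by neither $\mathcal Q_i$. Hence $s(\mathcal Q)\ge s(\mathcal Q_0)+s(\mathcal Q_1)$.

Guess a value $i$ that maximizes $s(\mathcal Q_i)$. Each error at least halves $s(\mathcal Q)$, which never increases and is always at least $1$. ∎

**Proof of (a).** Let $\bar f=f$ where $Lf$ is an integer. Elsewhere, let $\bar f$ be the midpoint of the interval $(\frac aL,\frac{a+1}L)$ containing $f$. For $0\le a<L$, let $f_a$ be $0$ where $f\le\frac aL$, be $1$ where $f\ge\frac{a+1}L$, and be $*$ elsewhere. Each $f_a$ is a function of $\bar f$.

Take $\delta=1/(2L)$ in Lemma 10. Given a random $[m]^I$-grid with $|I|>k$, restrict $f_a$ to a $(k+1)$-dimensional layer through $\mathbf 1$. This array contains no copy of $\Pi$. By averaging, the rule errs at some fixed position with probability at most $\delta$. By symmetry, the entry at $\mathbf 1$ can be guessed equally well from the other entries.

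Average these guesses over $a$. At most one $f_a$ equals $*$ at any point. So the average differs from $\bar f$ by at most $1/(2L)$, plus $1/L$ for each error. Thus $\bar f$ is $(m,1/L)$-predictable.

Now apply Lemma 8. The function $\bar f$ has at most $2L+1$ values and is within $1/(2L)$ of $f$. Each of its fibers is determined by $2L+2$ level sets of the corresponding fiber of $f$. ∎

**Proof of (b).** Take $\delta=\varepsilon$ in Lemma 10. If the statement fails, we can choose $z_1,\dots,z_m$ so that each $z_j$ violates the conclusion relative to its predecessors.

For a random $[m]^k$-grid, consider the array $P(e,j)=E(x_e,z_j)$, ordered by increasing $j$. At some position $(e,j)$, the rule errs with probability at most $\varepsilon$. Regard the grid vertices outside $x_e$ as parameters. The guess, as a function of $x_e$, then belongs to the algebra specified for $z_j$ and its predecessors. This contradicts the choice of $z_j$. ∎

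## 7. Proof of Theorem 2(c)

We first treat $k=1$, $r=3$. Let $w$ be a large integer and put $Q=[w]^2$. All measures are uniform.

### Step 1: mutually exclusive conditions

We need an unambiguous DNF with a quadratic certificate gap. Such formulas are due to Pabbaraju [P], following [BBGJK]. We include a short construction.

Take independent random permutations $\pi_1,\dots,\pi_w$ of $[w]$. For $P\subseteq[w]$ with $|P|\ge w/2$, put $\rho_j(P)=\min\pi_j(P)$. Since $\Pr[\rho_j(P)>s]\le2^{-s}$, we have $\mathbb E(4/3)^{\rho_j(P)}\le2$. As $4(3/4)^5<1$, Markov's inequality and a union bound let us fix the permutations so that $\sum_j\rho_j(P)\le5w$ for all such $P$.

An array $u\in\{0,1\}^Q$ *satisfies the term* $t=(i,P)$ if:

* its $i$th row is the indicator of $P$; and
* $u_{j,a}=0$ whenever $j\ne i$ and $\pi_i(a)\le\rho_j(P)$.

Fix a set $Q_t$ of $6w$ positions containing all those mentioned in these conditions.

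The indicator $u^t$ of $\{i\}\times P$ satisfies $t$, and the zero array satisfies no term. No array satisfies two distinct terms $(i,P)$ and $(j,P')$. This is clear if $i=j$. Otherwise it would force both $\rho_i(P')>\rho_j(P)$ and $\rho_j(P)>\rho_i(P')$.

### Step 2: the relation

Choose a prime $p\in[w^4,2w^4]$. Put $\Sigma=\mathbb F_p^{20}$ and $X=\Sigma^Q$. For $x,y\in X$, let $u(x,y)\in\{0,1\}^Q$ indicate the positions $a$ with $x_a\cdot y_a=1$.

Let $G_t$ be the set of triples for which $u(x,y)$, $u(x,z)$ and $u(y,z)$ all satisfy $t$. It depends only on the positions in $Q_t$, so we view it as a subset of $[M]^3$, where $M=p^{120w}$.

Let $T_t$ be a $p^{-w}$-random subset of $G_t$, and put $K=p^{9w}$. With positive probability, the following hold for all $t$.

1. No binary fiber of $T_t\subseteq[M]^3$ contains $K_{250,250}$.
2. Every product $B$ of three $K$-subsets of $[M]$ satisfies $|T_t\cap B|\ge p^{-w}|G_t\cap B|-\frac14p^{-4w}K^3$.

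Indeed, there are at most $w2^w$ terms. For each, property 1 fails with probability at most $3M^{501}p^{-62500w}=3p^{-2380w}$. By Hoeffding's inequality, property 2 fails with probability at most $M^{3K}\exp(-p^{19w}/8)$.

Pull the sets $T_t$ back to $X^3$. Let $T$ be their union, and let $E=X^3\setminus T$.

Fix one variable, say $z$. For each $x$, the array $u(x,z)$ satisfies at most one term, and likewise for each $y$. So the fiber of $T$ at $z$ is a vertex-disjoint union of blow-ups of $K_{250,250}$-free graphs. A shattered set of size $258$ would lie in one blow-up. Then $250$ of its vertices would have $2^8$ common neighbours in the underlying graph, which is impossible. Hence all binary fibers of $T$, and of $E$, have VC-dimension below $258$ in both directions.

Let $S\subseteq E$ be the set of triples whose three arrays vanish. Then $\mu(S)\ge1-3w^2/p\ge1/2$.

### Step 3: spread sets

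We use the blockwise-density method of [GLMWZ]. Call a nonempty $A\subseteq X$ *spread* if there is a set $F$ of at most $w^2/6$ *fixed* positions such that:

* all elements of $A$ agree on $F$; and
* for $J\subseteq Q\setminus F$ and uniform $x\in A$, every value of $x_J$ has probability at most $(w/|\Sigma|)^{|J|}$.

Every $A\subseteq X$ is a disjoint union of spread sets and a remainder of measure at most $\zeta=w^{-w^2/6}$. To see this, suppose that $\mu(A)>\zeta$. Take a maximal $F$ for which some value of $x_F$ has probability at least $(w/|\Sigma|)^{|F|}$. Then $\mu(A)\le w^{-|F|}$, so $|F|<w^2/6$. By maximality, the elements taking this value form a spread set. Remove it and repeat.

**Claim.** If a product of three spread sets meets $S$, then $T$ has density at least $\gamma=p^{-4w}/4$ in it.

*Proof.* Choose $(x,y,z)$ uniformly from the product. Call each of the $3w^2$ entries $u_s$ of the three arrays a *slot*. A slot is *free* if its position is fixed for neither of its two variables.

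Let $R$ be a set of free slots, and let $\phi$ be a $[0,1]$-valued function of one of $x,y,z$. We show that
$$\Big|\,p^{|R|}\,\mathbb E\Big[\phi\prod_{s\in R}u_s\Big]-\mathbb E\phi\,\Big|\le\frac1p. \tag{2}$$

Expand each $p\,u_s$ in the additive characters of $\mathbb F_p$. The zero frequency contributes $\mathbb E\phi$. Consider a summand with $n\ge1$ nonzero frequencies. Some pair of variables, say $(x,y)$, carries $n'\ge n/3$ of them, on a set $J$ of positions.

Fix $z$. The summand is then the expectation of a product of a function of $x$, a function of $y$, both bounded by $1$, and a nondegenerate bilinear character on $\Sigma^J\times\Sigma^J$. The character matrix has operator norm $|\Sigma|^{n'/2}$. The laws of $x_J$ and $y_J$ have $\ell^2$-norm at most $(w/|\Sigma|)^{n'/2}$. So the summand has absolute value at most $(w/p^{10})^{n'}\le p^{-3n}$. There are at most $(3w^2p)^n$ such summands, and (2) follows.

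Some row $i$ has a set $P$ of at least $w/2$ positions fixed for none of $x,y,z$. Put $t=(i,P)$, and let $R$ consist of the $3|P|$ slots at these positions. By (2), they all equal $1$ with probability at least $(1-1/p)p^{-|R|}$.

For any other slot $s$, the probability that $u_s$ and all slots of $R$ equal $1$ is at most $(w+1)p^{-|R|-1}$:

* If $s$ is free, apply (2) to $R\cup\{s\}$.
* If its position is fixed for exactly one of its variables, apply (2) with $\phi=u_s$, which has mean at most $w/p$.
* If its position is fixed for both, then $u_s=0$, because the product meets $S$.

By a union bound, all three arrays equal $u^t$ with probability at least $p^{-3w}/2$. In particular, $G_t$ has at least this probability.

The laws of $x_{Q_t},y_{Q_t},z_{Q_t}$ have point masses at most $(w/p^{20})^{w/2}\le1/K$. Each is therefore a mixture of uniform distributions on $K$-sets. Property 2 now shows that $T_t$ has probability at least $p^{-4w}/4$. ∎

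Decomposing the three sides of an arbitrary box $C$ into spread sets gives
$$\gamma\,\mu(C\cap S)-\mu(C\cap T)\le3\gamma\zeta. \tag{3}$$
Put $\varepsilon=\gamma/8$, and sum (3) over a family of $N=\mathrm{cov}_\varepsilon(E)$ boxes as in the definition. We get $\gamma(1/2-\varepsilon)-\varepsilon\le3N\gamma\zeta$, so
$$N\ge w^{w^2/6}/12.$$
Since $\log(1/\varepsilon)=\Theta(w\log w)$, this proves the case $k=1$, $r=3$.

### Step 4: higher arity

By adding one-point factors, it suffices to treat $k\ge2$ and $r=k+2$. Fix $w$, and let $n\to\infty$.

For a function $g$ on $[n]^k$, let $\|g\|_\square$ be the maximum of $|\mathbb E[g1_C]|$ over $(k-1)$-cylinders $C$. There are at most $2^{kn^{k-1}}$ such cylinders. So Hoeffding's inequality, applied to a random map, gives $\xi:[n]^k\to X$ with
$$\big\|1_{\xi=s}-1/|X|\big\|_\square=o(1)\qquad\text{for all }s\in X.$$
Let $E',S',T'\subseteq[n]^{k+2}$ be the preimages of $E,S,T$ under
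$$(x_1,x_2,x_3,v)\mapsto\big(\xi(x_1,v),\xi(x_2,v),\xi(x_3,v)\big),\qquad v\in[n]^{k-1}.$$

Any $k+1$ coordinates include two of the $x_i$, and every binary fiber in those two coordinates has VC-dimension below $258$. A $(k+1)$-ary relation that shatters a $d_0$-box realizes every array on $[d_0]^{k+1}$. Hence $\mathrm{VC}_k(E')<d_0:=2^{258}$.

The indicator of a $k$-cylinder $C$ has the form $b\prod_{i=1}^3a_i(x_i,v)$, where $b$ is a product of indicators that each ignore a coordinate of $v$. We use the weak regularity lemma [FK]: any fixed number of $[0,1]$-valued functions on $[n]^k$ are within any prescribed $\|\cdot\|_\square$-distance of their conditional expectations on a common partition into boundedly many $(k-1)$-cylinders.

Apply it to the functions $a_i1_{\xi=s}$. Their conditional expectations are dominated by those of $1_{\xi=s}$, which tend to $1/|X|$ in $L^1$. Truncating, we obtain $[0,1]$-valued functions $a_{i,s}$ with
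$$\big\|a_i1_{\xi=s}-a_{i,s}/|X|\big\|_\square=o(1),$$
uniformly in $C$.

Put $\Psi=\gamma1_S-1_T$. Expand over the three values of $\xi$, and replace the three factors $a_i1_{\xi=s_i}$ one at a time. Each replacement costs $o(1)$: once the other two $x$-variables are fixed, every remaining factor is $[0,1]$-valued and ignores a coordinate of $(x_i,v)$. Hence
$$\gamma\mu(C\cap S')-\mu(C\cap T')=\mathbb E_{x,v}\Big[b\;\mathbb E_{s\in X^3}\,\Psi(s)\prod_ia_{i,s_i}(x_i,v)\Big]+o(1).$$
By (3) and multilinearity, the inner expectation is at most $3\gamma\zeta$. So for large $n$, inequality (3) holds for $S'$, $T'$ and all $k$-cylinders, with $4$ in place of $3$. Summing as before gives $\mathrm{cov}_\varepsilon(E')\ge w^{w^2/6}/16$. ∎

**What remains open.** For $r\ge k+2$, the worst case of $\mathrm{cov}_\varepsilon$ lies between quasi-polynomial and exponential, and I do not know its order. Theorem 2(c) counts errors with multiplicity. It applies to disjoint unions, but it does not exclude a polynomial bound for unions with heavy overlaps.

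## References

[AFN] N. Alon, E. Fischer, I. Newman, *Efficient testing of bipartite graphs for forbidden induced subgraphs*, SIAM J. Comput. (2007).

[AHHM] N. Alon, S. Hanneke, R. Holzman, S. Moran, *A theory of PAC learnability of partial concept classes*, FOCS 2021.

[BBGJK] K. Balodis, S. Ben-David, M. Göös, S. Jain, R. Kothari, *Unambiguous DNFs and Alon–Saks–Seymour*, FOCS 2021.

[CFS] D. Conlon, J. Fox, B. Sudakov, *Erdős–Hajnal-type theorems in hypergraphs*, arXiv:1104.5544.

[CPT] A. Chernikov, D. Palacín, K. Takeuchi, *On n-dependence*, Notre Dame J. Formal Logic (2019).

[CT] A. Chernikov, H. Towsner, *Hypergraph regularity and higher arity VC-dimension*, arXiv:2010.00726.

[E] P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. (1964).

[FK] A. Frieze, R. Kannan, *Quick approximation to matrices and applications*, Combinatorica (1999).

[FPS] J. Fox, J. Pach, A. Suk, *Erdős–Hajnal conjecture for graphs with bounded VC-dimension*, arXiv:1710.03745.

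[GLMWZ] M. Göös, S. Lovett, R. Meka, T. Watson, D. Zuckerman, *Rectangles are nonnegative juntas*, SIAM J. Comput. (2016).

[GSW1] L. Gishboliner, A. Shapira, Y. Wigderson, *Is it easy to regularize a hypergraph with easy links?*, arXiv:2506.15582.

[GSW2] L. Gishboliner, A. Shapira, Y. Wigderson, *Regularity for hypergraphs with bounded VC$_2$ dimension*, arXiv:2508.09969.

[LS] L. Lovász, B. Szegedy, *Regularity partitions and the topology of graphons*, in An Irregular Mind (2010).

[P] C. Pabbaraju, *Optimal unambiguous DNFs and Alon–Saks–Seymour*, arXiv:2608.02533.

[T1] C. Terry, *An improved bound for regular decompositions of 3-uniform hypergraphs of bounded VC$_2$-dimension*, arXiv:2204.08537.

[T2] C. Terry, *Growth of regular partitions 2: weak regularity*, arXiv:2404.01293.
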